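\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf\underline{#1}}:}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large Darboux integrable discretization of Liouville type equations with integrals of arbitrary order}
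\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which Liouville type equations $u_{xy}=g(x,y,u,u_x,u_y)$ are continuum limits of Darboux integrable chains whose two integrals tend to the minimal order integrals of the equation. The question is answered for all holomorphic equations, autonomous or not, with integrals of any orders. Near a generic point such chains exist if and only if the equation is not point equivalent to $u_{xy}=\beta(u_x)\beta(u_y)/u$, where $(\beta(s)+s)(\beta(s)-2s)^2=1$. Apart from this single exception, we also construct Darboux integrable equations on the square lattice with the same limit.
\end{abstract}

\section{Introduction}

A discrete analogue of an integrable equation should retain the structure responsible for integrability. For hyperbolic equations
\begin{equation}\label{pde}
u_{xy}=g(x,y,u,u_x,u_y)
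\end{equation}
of Liouville type this structure is a pair of characteristic integrals. Discrete analogues of the Liouville equation itself were studied in \cite{AS}. Habibullin, Zheltukhina and Sakieva \cite{HZS} proposed to discretize (\ref{pde}) by searching for a chain
\begin{equation}\label{chain}
t_{1x}=f(x,n,t,t_1,t_x),\qquad t=t(n,x),\quad t_1=t(n+1,x),
\end{equation}
that shares an integral with it. Habibullin and Zheltukhina \cite{HZ} carried this out for eight equations of Goursat \cite{Goursat}, all with integrals of order at most two. They found the second integral of each chain and computed the continuum limits in most of the cases.

The method was later applied to the Laine equations \cite{ZZ18}, where the outcome depends on the integral chosen, to some two-component systems \cite{ZZ20,ZZ21} and to Toda lattices \cite{Smirnov}. Some of the chains were discretized in the second variable in \cite{ZZ23}. The conjecture that every Darboux integrable system has a Darboux integrable semi-discrete analogue with the same integrals is recorded in \cite{ZZ20}. These works treat particular equations or families. A general result cannot be read off from the list of Liouville type equations in \cite{ZhS}, since that list is incomplete (see \cite{Kaptsov,Startsev}).

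In the present paper we treat all equations (\ref{pde}) at once. For higher orders an integral cannot always be kept literally (see Example \ref{ex1}), so we ask that both integrals be recovered in the continuum limit. It turns out that exactly one equation has no discretization of this kind.

We use the notations
$$
u_{[s]}=\partial_x^su,\quad \bar u_{[s]}=\partial_y^su,\quad t_{[s]}=\partial_x^st,\quad Dh(n)=h(n+1),\quad \Delta=\frac{D-1}{\eps},
$$
and write $D_x$, $D_y$ for the total derivatives. All functions are holomorphic and all statements are local.

\begin{defn}
Equation (\ref{pde}) is of Liouville type if it has a $y$-integral $W(x,y,u,u_{[1]},\dots,u_{[m]})$ and an $x$-integral $\bar W(x,y,u,\bar u_{[1]},\dots,\bar u_{[l]})$, that is, $D_yW=0$ and $D_x\bar W=0$, which do not reduce to functions of $x$ and $y$.
\end{defn}

Below $W$ and $\bar W$ always have the minimal possible orders $m\ge1$ and $l\ge1$. We work near a {\it base point} in the space of the variables $x$, $y$, $u$, $u_{[1]},\dots,u_{[m]}$, $\bar u_{[1]},\dots,\bar u_{[l]}$. It is assumed to be generic, that is, to lie in a suitable open dense set. After subtracting constants we have $x=y=W=\bar W=0$ at this point. By {\it point equivalence} we mean local equivalence under the changes $\tilde x=\tilde x(x)$, $\tilde y=\tilde y(y)$, $\tilde u=\tilde u(x,y,u)$.

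\begin{defn}
Chain (\ref{chain}) is Darboux integrable if it has an $n$-integral $I$ and an $x$-integral $F$, that is, $DI=I$ and $D_xF=0$, which do not reduce to functions of $x$ and $n$.
\end{defn}

\begin{defn}\label{disc}
Consider a family of chains
\begin{equation}\label{family}
\Delta t_x=g_n^\eps(x,t,t_x,\Delta t),\qquad 0<\eps<\eps_0,\quad |n\eps|<\rho .
\end{equation}
It is a Darboux integrable discretization of (\ref{pde}) if the chains have $n$-integrals $I_n^\eps(x,t,t_{[1]},\dots,t_{[m]})$ and $x$-integrals $F_n^\eps(x,t,\Delta t,\dots,\Delta^lt)$ such that
\begin{equation}\label{diff}
g_n^\eps-g|_{y=n\eps},\qquad I_n^\eps-W|_{y=n\eps},\qquad F_n^\eps-\bar W|_{y=n\eps}
\end{equation}
tend to zero as $\eps\to0$, uniformly in $n$ and on a fixed complex neighbourhood of the base point. Here $t$, $t_{[s]}$, $\Delta^st$ are identified with $u$, $u_{[s]}$, $\bar u_{[s]}$.
\end{defn}

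Each chain (\ref{family}) has the form (\ref{chain}), with $f=t_x+\eps g_n^\eps$.

\section{Statements of the results}

The exceptional equation is
\begin{equation}\label{E}
u_{xy}=\frac{\beta(u_x)\beta(u_y)}{u},\qquad (\beta(s)+s)(\beta(s)-2s)^2=1,
\end{equation}
with any local branches of $\beta$ in the two factors. It differs from case VI of the Goursat list in \cite{HZ} only in the equation for $\beta$, which is now $\beta\beta'-\beta=2s$. Its minimal integrals have order three. To our knowledge it is due to Zhiber and Sokolov (see \cite{ZhS}). The properties of it that we need are proved in section \ref{sExc}.

\begin{thm}\label{T1}(Semi-discrete case)
Every Liouville type equation (\ref{pde}) that is not point equivalent to (\ref{E}) has a Darboux integrable discretization near a generic point. The discretization can be chosen so that:

\noindent(a) the differences (\ref{diff}) are $O(\eps)$;

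\noindent(b) for every solution $u$ of (\ref{pde}) whose derivatives at the origin are close to the base point, the chains have solutions $t(n,x)=u(x,n\eps)+O(\eps)$ on a neighbourhood of the origin independent of $\eps$;

\noindent(c) if $l\le2$ or $m=1$, then $I_n^\eps=W|_{y=n\eps}$ exactly.
\end{thm}

To discretize both variables, let $t=t(i,n)$ and $\nabla t=(t(i+1,n)-t(i,n))/\delta$.

\begin{thm}\label{T2}(Fully discrete case)
Under the same assumption, for all small $\delta,\eps>0$ and $|i\delta|,|n\eps|<\rho$ there is an equation on the square lattice
\begin{equation}\label{quad}
\nabla\Delta t=g_{i,n}(t,\nabla t,\Delta t)
\end{equation}
with integrals $I_{i,n}(t,\nabla t,\dots,\nabla^mt)$ and $F_{i,n}(t,\Delta t,\dots,\Delta^lt)$, $\Delta I=0$, $\nabla F=0$. The functions $g_{i,n}$, $I_{i,n}$, $F_{i,n}$ differ from $g$, $W$, $\bar W$ at $x=i\delta$, $y=n\eps$ by $O(\delta+\eps)$, uniformly on a fixed neighbourhood of the base point. The solutions described in Theorem \ref{T1}(b) are approximated by solutions of (\ref{quad}) with error $O(\delta+\eps)$.
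\end{thm}

\begin{thm}\label{T3}(The exception)
Equation (\ref{E}) is of Liouville type with $m=l=3$. No equation point equivalent to it has a Darboux integrable discretization near a generic point.
\end{thm}

\begin{rem}{\rm
The eight equations considered in \cite{HZ} have $m,l\le2$. For all of them Theorem \ref{T1} gives chains that preserve the integral exactly, as required there, and have the right continuum limit together with their $x$-integrals. This includes cases V, VI and VIII, which are not covered by the table of limits in \cite[Theorem 2.5]{HZ}.}
\end{rem}

The next example shows that the restriction on the orders in part (c) cannot be dropped.

\begin{ex}\label{ex1}{\rm
The equation $(x+y)u_{xy}=2u_x+u_y$ has the minimal integrals $W=u_{xx}/(x+y)^2$ and $\bar W=u_{yyy}/(x+y)$. Put $r=x+n\eps$. Suppose that a chain (\ref{chain}) has the $n$-integral $t_{xx}/r^2$. Then $t_{1xx}=\kappa t_{xx}$ with $\kappa=(1+\eps/r)^2$. Hence $f=\kappa t_x+h(x,t,t_1)$, where
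$$
\kappa'+h_t+\kappa h_{t_1}=0,\qquad h_x+hh_{t_1}=0 .
$$
The first equation gives $h=-\kappa't+H(x,s)$ with $s=t_1-\kappa t$. The second splits into $H_s=-\kappa''/(2\kappa')$ and $H_x+HH_s=0$. Differentiating the last equality in $s$, we find that the Schwarzian derivative of $\kappa$ vanishes. This is false, since $\kappa$ is a rational function of degree two. So no chain preserves $W$. On the other hand, the chain $r\Delta t_x=2t_x+\Delta t$ has the integrals
$$
I=\frac{t_{xx}}{r(r+\eps)},\qquad F=\frac{\Delta^3t}{r+2\eps},
$$
and it is a discretization in the sense of Definition \ref{disc}.}
\end{ex}

In section \ref{sGroup} we describe equation (\ref{pde}) by a Lie algebra and two curves in it. Section \ref{sCurves} determines which algebras can occur, and section \ref{sExc} identifies the algebra of (\ref{E}). Theorems \ref{T1} and \ref{T2} are proved in section \ref{sT12}, and Theorem \ref{T3} in section \ref{sT3}.

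\section{The Lie group of a Liouville type equation}\label{sGroup}

The Lie group attached to a Darboux integrable equation goes back to Vessiot \cite{Vessiot}. The general theory is due to Anderson, Fels and Vassiliou \cite{AFV}. We give a direct proof of the version needed here.

Put $j=m-1$, $k=l-1$, $N=j+k+1$ and
$$
z=(u,u_{[1]},\dots,u_{[j]},\bar u_{[1]},\dots,\bar u_{[k]})\in\CC^N .
$$
For small constants $\phi$, $\psi$ solve the equations $W=\phi$, $\bar W=\psi$ for $u_{[m]}$, $\bar u_{[l]}$. The operators $D_x$ and $D_y$ then become vector fields $X_\phi$ and $Y_\psi$ on the space $(x,y,z)$. The first does not involve $\psi$ and the second does not involve $\phi$. They commute, because $W$ and $\bar W$ are integrals.

For a Lie group with Lie algebra $\fg$ and $v\in\fg$ we write
$$
L_v\Phi(\gamma)=\frac{d}{ds}\Phi(e^{sv}\gamma)\Big|_{s=0},\qquad R_v\Phi(\gamma)=\frac{d}{ds}\Phi(\gamma e^{sv})\Big|_{s=0}.
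$$

\begin{pro}\label{group}
Near a generic point there are coordinates $(x,y,\gamma)$, with $\gamma$ near the identity of an $N$-dimensional Lie group $G$, for which the following holds.

\noindent(a) $X_\phi=\partial_x+L_{A(x,\phi)}$ and $Y_\psi=\partial_y+R_{B(y,\psi)}$, where $A(x,0)=B(y,0)=0$. The values of $A$ generate $\fg$, and so do the values of $B$.

\noindent(b) If $k\ge1$, then $B=\chi(y,\psi)b(y)$ with a scalar $\chi$ and $b=B_\psi(y,0)$. The vectors $b,b',\dots,b^{(k)}$ are linearly independent, and $\fh(y)=\langle b,\dots,b^{(k-1)}\rangle$ is a subalgebra. Likewise, if $j\ge1$, then $A$ is a multiple of $a(x)=A_\phi(x,0)$, the vectors $a,\dots,a^{(j)}$ are independent, and $\fp(x)=\langle a,\dots,a^{(j-1)}\rangle$ is a subalgebra. We put $\fh=0$ if $k=0$, and $\fp=0$ if $j=0$.

\noindent(c) Write $u=U(x,y,\gamma)$. The kernel of $d_\gamma U$ is $L_{\fp(x)}\oplus R_{\fh(y)}$.
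\end{pro}

\pf At a generic point the fields $X_\phi$ and their brackets span the tangent space of $y=const$. Otherwise the Frobenius theorem gives a common first integral $J(x,y,z)$ that is not a function of $y$ alone. Then $D_xJ=0$. Inspection of the highest $x$-derivative shows that $J$ contains none of the $u_{[s]}$, so $J$ is an $x$-integral of order less than $l$, a contradiction. The same applies to the fields $Y_\psi$.

Choose coordinates $(x,y,\zeta)$ with $X_0=\partial_x$, $Y_0=\partial_y$ and $\zeta=z$ at $x=y=0$. The commutation relations give $X_\phi=\partial_x+\xi(x,\phi)$ and $Y_\psi=\partial_y+\eta(y,\psi)$, where $\xi$ and $\eta$ are commuting vector fields in the variables $\zeta$. The Taylor coefficients of $\xi$ in $(x,\phi)$ and those of $\eta$ in $(y,\psi)$ generate two commuting transitive Lie algebras. If a field of one algebra vanishes at a point, then it vanishes identically, since it is invariant under the flows of the other. So both algebras have dimension $N$. By Lie's theorems they are the right and left invariant fields on a local group. This proves (a).

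In the new coordinates $u_{[s]}=\partial_x^sU$ for $s\le j$ and $\bar u_{[s]}=\partial_y^sU$ for $s\le k$. Let $k\ge1$. In the old coordinates $Y_\psi-Y_0$ is a multiple of $\partial/\partial\bar u_{[k]}$, and $R_b=\partial_\psi Y_\psi|_{\psi=0}$ is a nonzero multiple of it. Hence $B=\chi b$. Moreover, $R_b\partial_y^sU$ vanishes for $s<k$ and does not vanish for $s=k$. Differentiation in $y$ gives
$$
R_{b^{(r)}}\partial_y^sU=0\quad(r+s<k),\qquad R_{b^{(r)}}\partial_y^{k-r}U=(-1)^rR_b\partial_y^kU\ne0 .
$$
Thus $b,\dots,b^{(k)}$ are independent. The fields $R_{\fh(y)}$ annihilate $U$, and therefore all $\partial_x^sU$. By dimension they span the same distribution as $\partial/\partial\bar u_{[1]},\dots,\partial/\partial\bar u_{[k]}$. It is involutive, so $\fh(y)$ is a subalgebra. In the same way $L_{\fp(x)}$ spans the distribution of $\partial/\partial u_{[1]},\dots,\partial/\partial u_{[j]}$. This proves (b) and (c). \epf

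The algebra $R_{\fg}$ consists of all fields on $y=0$ that annihilate $x$ and commute with every $X_\phi$. Any other $y$-integral of order $m$ is a function of $x$ and $W$, since it is annihilated by all $Y_\psi$. It follows that $\fg$ does not depend on the choice of the integrals and is preserved by point transformations. We call it {\it the algebra of the equation}.

\section{Curves with osculating subalgebras}\label{sCurves}

We use the theorems of Lie, Levi and Whitehead and the root decomposition (see \cite{Jacobson}). We also use the Wronskian criterion: if the values of a holomorphic curve span a space of dimension $d$, then at a generic point the curve and its first $d-1$ derivatives form a basis of that space.

For a curve $b(y)$ in a complex Lie algebra $\fg$ put $V_s(y)=\langle b,b',\dots,b^{(s-1)}\rangle$. We call $b$ a {\it $k$-curve}, $k\ge1$, if its values generate $\fg$, the vectors $b,\dots,b^{(k)}$ are independent, and $V_k(y)$ is a subalgebra for all $y$. Multiplying $b$ by a nonvanishing function does not change the spaces $V_s$. In Proposition \ref{group}, $a$ is a $j$-curve and $b$ is a $k$-curve.

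\begin{lem}\label{solv}
For a $k$-curve the spaces $V_1,\dots,V_k$ are solvable subalgebras.
\end{lem}

\pf Suppose that $V_s$ is a subalgebra, $s\le k$. The rule $v\mapsto v'\bmod V_s$, applied to sections of $V_s$, defines at each $y$ a linear map $V_s\to\fg/V_s$. By the Leibniz rule it is a cocycle. Its kernel is $V_{s-1}$, which is therefore a subalgebra.

Let $\mathfrak l\subset V_s$ be isomorphic to $\sll$. By Whitehead's lemma the cocycle has the form $v\mapsto v\cdot w$ on $\mathfrak l$. The intersection $\mathfrak l\cap V_{s-1}$ contains a Borel subalgebra of $\mathfrak l$, which annihilates $w$. Hence $\mathfrak l$ annihilates $w$, and $\mathfrak l\subset V_{s-1}$. Descending to $V_0=0$, we see that $V_k$ contains no copy of $\sll$. By Levi's theorem it is solvable. \epf

Let $\fn$ be nilpotent. A nonzero functional $\lambda$ on $[\fn,\fn]/[\fn,[\fn,\fn]]$ defines a nonzero skew form $\omega_\lambda=\lambda([\cdot\,,\cdot])$ on $\fn/[\fn,\fn]$.

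\begin{lem}\label{nil}
For an $r$-curve in a nilpotent algebra $\fn$, at a generic point $V_r$ is abelian and $V_r\cap[\fn,\fn]=0$. Every form $\omega_\lambda$ has rank at least $2r$, and at a generic point the image of $V_r$ meets its kernel only in zero.
\end{lem}

\pf The curve spans $\fn/[\fn,\fn]$. Let $d$ be the dimension of this space. The curve and its first $d-1$ derivatives form a basis modulo $[\fn,\fn]$, so they generate $\fn$. As $V_r$ is a proper subalgebra, $r<d$. Hence $V_r\cap[\fn,\fn]=0$ and $V_r$ is abelian. Let $\omega_\lambda$ have rank $e$. In the quotient by its kernel the image of $V_r$ is isotropic and has dimension $\min(r,e)$. Thus $r\le e/2$, and the image has dimension $r$. \epf

\begin{lem}\label{types}
Let $b$ be a $k$-curve with $k\ge2$. Near a generic point, after rescaling $b$, one of the following cases holds.

\noindent(A) $[b,b']=0$. Then $\ad b$ is nilpotent. If $\fg$ is solvable, it is nilpotent.

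\noindent(B) $[b,b']=b$. Then $k=2$ and $[\fg,\fg]=\fg$.

\noindent(C) $[b,b']=b'$. Then $\fg=\CC h\oplus\fn$, where $h=b(0)$ and $\fn=[\fg,\fg]=\fn_1\oplus\fn_2\oplus\cdots$ is graded by the eigenvalues of $\ad h$ and generated by $\fn_1$. We have $b(y)=\sigma(y)h$ with $\sigma(y)\in\exp\ad\fn$, and $b'$ is a $(k-1)$-curve in $\fn$.
\end{lem}

\pf Since $V_2$ is a subalgebra, $[b,b']=\alpha b+\lambda b'$.

If $\alpha=\lambda=0$, then $M=\ad b$ commutes with $M'$. Let $M^{d}v=0$, where $d=\dim\fg$. Differentiating $M^{d+1}v=0$ gives $M^{d+1}v'=0$. So the generalized null space of $M$ does not depend on $y$. It is a subalgebra containing every $b(y)$, hence it is $\fg$. In a solvable algebra the ad-nilpotent elements form the nilradical. This proves (A).

If $\lambda=0$ and $\alpha\ne0$, rescale to get $[b,b']=b$. The generators lie in $[\fg,\fg]$, so $[\fg,\fg]=\fg$. Differentiation gives $[b,b'']=b'$. If $k\ge3$, then $b'$ lies in the derived algebra of the solvable algebra $V_3$ and is ad-nilpotent. This contradicts $[b',b]=-b$ and proves (B).

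If $\lambda\neq0$, rescale to get $\lambda=1$. Then $b'=[b,b']-\alpha b$, so the spectrum of $\ad b(y)$ is that of $\ad b(0)$ multiplied by $\exp(-\int_0^y\alpha\,dy)$. It always contains $1$, with the eigenvector $b'+\alpha b$. Therefore $\alpha=0$. Define automorphisms $\sigma(y)$ by $\sigma'=-(\ad b')\sigma$, $\sigma(0)=1$. Then $\sigma^{-1}b$ is constant and equals $h$. The vector $\xi=\sigma^{-1}b'$ lies in $\fn_1=\ker(\ad h-1)$, and $\sigma'=-\sigma\ad\xi$. Let $\fn$ be the nilpotent algebra generated by $\fn_1$. We get $\sigma\in\exp\ad\fn$ and $b(y)\in h+\fn$, so $\fg=\CC h\oplus\fn$. Modulo $[\fn,\fn]$, the element $h$ and the values of $b'$ span a subalgebra containing the curve. Hence the values of $b'$ span $\fn/[\fn,\fn]$ and generate $\fn$. Finally, $\langle b',\dots,b^{(k-1)}\rangle=V_k\cap\fn$ is a subalgebra. \epf

Denote by $\fg_*=\sll\ltimes\CC^2$ the algebra of area preserving affine motions of the plane. The {\it Engel algebra} has a basis $e_1,\dots,e_4$ whose only nonzero brackets are $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$.

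\begin{pro}\label{list}
Let $b$ be a $k$-curve with $k\ge2$, and let $\dim\fg\le2k+1$. In case (A), $\fg$ is nilpotent and $\dim[\fg,\fg]\le1$. In case (B), $\fg$ is $\sll$ or $\fg_*$. In case (C), either $\dim[\fn,\fn]\le1$ or $\fn$ is the Engel algebra.
\end{pro}

\step{Case (A)} If $\fg$ is solvable, it is nilpotent. If it is also nonabelian, Lemma \ref{nil} gives $\dim\fg/[\fg,\fg]\ge2k$, and the claim follows.

Suppose that $\fg$ is not solvable. Project the curve to a simple quotient, of dimension $d$, and let $e$ be the dimension of its span. If $e\le k$, this span is the image of the subalgebra $V_e$, so $e=d$. Hence the projection is a $k'$-curve with $k'=\min(k,d-1)\ge2$ and $d\le2k'+1$. We may therefore assume that $\fg$ is simple. Its rank is at least two, because $b$ and $b'$ commute.

By Lemma \ref{solv}, $V_k(y)$ lies in a Borel subalgebra. So at each $y$ the operators $M_s=\ad b^{(s)}$, $s\le k-1$, are simultaneously triangular. We know that $M_0$ is nilpotent. Let $M_{s-1}$ be nilpotent, where $1\le s\le k-2$. Then $\tr(M_{s-1}M_s^p)=0$ for all $y$ and $p\ge0$. Differentiate this identity. All terms that still contain $M_{s-1}$ vanish, and we obtain $\tr M_s^{p+1}=0$. By induction $V_{k-1}$ lies in the nilradical of the Borel subalgebra. The dimension $\nu$ of this nilradical satisfies $2\nu+2\le\dim\fg\le2k+1$, so $\nu\le k-1$. Hence $V_{k-1}$ is the whole nilradical.

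Write $V_{k-1}(y)=\sigma(y)\fu$, with $\sigma(y)$ in the adjoint group, $\sigma(0)=1$ and $\sigma^{-1}\sigma'=\ad\xi$. Let $\mathfrak b$ be the Borel subalgebra with nilradical $\fu$, and let $E_s,H_s,F_s$ be Chevalley generators with $E_s\in\fu$. Then
$$
[\xi,\fu]+\fu=\sigma^{-1}V_k\subset\mathfrak b,\qquad \dim(\sigma^{-1}V_k/\fu)=1 .
$$
Since $\mathfrak b=\fu^\perp$ for the Killing form, $\xi$ is orthogonal to $[\fu,\fu]$. Thus $\xi\equiv\sum\xi_sF_s$ modulo $\mathfrak b$, and $[\xi,E_s]\equiv-\xi_sH_s$ modulo $\fu$. So only one of the holomorphic functions $\xi_s$ is not identically zero. Consequently $\sigma(y)$ stays in the subgroup of the proper parabolic subalgebra $\mathfrak b+\CC F_s$. This subalgebra contains all $b(y)$, a contradiction.

\step{Case (B)} Here $\dim\fg\le5$ and $[\fg,\fg]=\fg$. The Levi factor is $\sll$ and the radical has dimension at most two. A nonzero radical cannot be a trivial module, since $\fg$ would then be a direct sum with a solvable summand. So it is the irreducible module $\CC^2$, and it is abelian.

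\step{Case (C)} Put $r=k-1$, so that $\dim\fn\le2r+2$. Assume that $\dim[\fn,\fn]\ge2$. By Lemma \ref{nil}, $\dim\fn_1=2r$, $\dim[\fn,\fn]=2$, and all the forms $\omega_\lambda$ are nondegenerate. A complex pencil of forms has a degenerate member, so $\dim\fn_2=\dim\fn_3=1$. If $r\ge2$, then every $v\in\fn_1$ commutes with two elements $v_1,v_2\in\fn_1$ such that $[v_1,v_2]\ne0$. The Jacobi identity gives $[v,\fn_2]=0$, contrary to $\fn_3\ne0$. Thus $r=1$ and $\fn$ is the Engel algebra. \epf

\section{The exceptional equation}\label{sExc}

A {\it flag} is a point of the plane together with a line through it. The stabilizers of a point and of a line in $\fg_*$ are three-dimensional. The stabilizer of a flag is two-dimensional, and its derived algebra consists of shears that fix the line pointwise.

\begin{lem}\label{flags}
A two-dimensional subalgebra of $\fg_*$ that meets the radical $\CC^2$ only in zero is the stabilizer of a flag. If two distinct subalgebras of this kind have a nonzero intersection, their sum is a subalgebra.
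\end{lem}

\pf Such a subalgebra projects isomorphically onto a Borel subalgebra of $\sll$. It has a basis $h,e$ with $[h,e]=2e$, where the linear part of $h$ has eigenvalues $\pm1$. Take the unique fixed point of $h$ as the origin. The operator $\ad h$ has eigenvalues $\pm1$ on translations, so $e$ is linear. This proves the first claim.

The fixed set of a nonzero element of the stabilizer is either the point or the line of the flag. So two stabilizers with a common nonzero element have the same point or the same line. Their sum is the stabilizer of that point or line. \epf

\begin{pro}\label{exc}
Equation (\ref{E}) is of Liouville type, with $m=l=3$ and algebra $\fg_*$. Conversely, every equation with algebra $\fg_*$ is point equivalent to (\ref{E}), and at a generic point its subalgebra $\fh(y)$ meets the radical only in zero.
\end{pro}

\step{Solutions of (\ref{E})} Let $P(x)$ and $Q(y)$ be plane curves, parametrized so that $P'\wedge P''=-1$ and $Q'\wedge Q''=1$. Then $P'''=\phi(x)P'$ and $Q'''=\psi(y)Q'$, and the functions $\phi$, $\psi$ can be arbitrary. Put $w=Q'\wedge P'$ and define $p,q,\mu,\nu$ by
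$$
P-pP'=Q-qQ',\qquad P''=\mu P'+\frac{Q'}{w},\qquad Q''=\nu Q'+\frac{P'}{w}.
$$
Differentiating these relations and $w$, we obtain
\begin{equation}\label{frames}
p_x=1-\mu p,\quad q_x=\frac pw,\quad w_x=\mu w,\quad \mu_x=\phi-\mu^2,\quad \nu_x=-\frac1{w^2}.
\end{equation}
The $y$-derivatives follow by exchanging $p\leftrightarrow q$, $\mu\leftrightarrow\nu$, $\phi\leftrightarrow\psi$. The function $v=pqw$ depends only on the tangent flags of the two curves and is invariant under area preserving affine maps. By (\ref{frames}),
\begin{equation}\label{v}
v_x=p^2+\frac vp,\qquad v_y=q^2+\frac vq,\qquad v_{xy}=\frac{2p^2q^2}{v}+\frac{v}{pq}.
\end{equation}
Substitute $v=u^3$, $p=u\xi$, $q=u\eta$. We get
$$
3u_x=\xi^2+\xi^{-1},\qquad 3u_y=\eta^2+\eta^{-1},\qquad 9uu_{xy}=(2\xi^2-\xi^{-1})(2\eta^2-\eta^{-1}).
$$
The function $\beta=(2\xi^2-\xi^{-1})/3$ satisfies $\beta+u_x=\xi^2$ and $\beta-2u_x=-\xi^{-1}$. So (\ref{v}) is equation (\ref{E}).

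\step{Integrals and the algebra} The quantities $(p,q,w,\mu,\nu)$ are coordinates for the relative position of the affine frames $(P;P',P'')$ and $(Q;Q',Q'')$. By (\ref{frames}) and (\ref{v}) they are, at a generic point, in one-to-one correspondence with $(v,v_x,v_{xx},v_y,v_{yy})$. Therefore the solutions just constructed realize all generic values of $v$ and its derivatives in $x$ and in $y$. Thus $W=\mu_x+\mu^2$ and $\bar W=\nu_y+\nu^2$ are integrals of order three.

An $x$-integral of lower order is a function $J(x,y,v,q,\nu)$ with
$$
J_x+\Big(p^2+\frac vp\Big)J_v+\frac{p^2q}{v}J_q-\frac{p^2q^2}{v^2}J_\nu=0 .
$$
Comparing powers of $p$, and then of $v$, gives $J=J(y)$. By symmetry, $m=l=3$.

The relative position of the frames is an affine map of determinant $-1$. The field $X_\phi$ moves the first frame by its Frenet equations, so it acts on this map by multiplication on one side. It commutes with multiplication by area preserving affine maps on the other side. Hence the five-dimensional algebra of the equation is $\fg_*$.

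\step{The converse} Let $\fg=\fg_*$, so that $j+k=4$. Apply Proposition \ref{list} to the curve with the larger index. This gives $j=k=2$, and both curves are of type (B). The projection of $b$ to $\sll$ is a $2$-curve, by the argument in Case (A) of that proposition. So $\fh(y)\cap\CC^2=0$, and $\fh(y)$ is the stabilizer of a flag with point $Q(y)$ and line $\Lambda(y)$.

Regard $b(y)$ as an affine vector field on the plane. Since $b=[b,b']$, it is a shear fixing $\Lambda(y)$. Both $b$ and $b'$ vanish at $Q(y)$. Differentiating the identity $b(y)(Q(y))=0$, we see that $Q'$ is parallel to $\Lambda$. Neither $Q$ nor $\Lambda$ is constant, because $b$ generates $\fg_*$. So $\fh(y)$ is the stabilizer of the tangent flag of a curve $Q$ that is not straight. In the same way $\fp(x)$ is the stabilizer of the tangent flag of a curve $P$. Change $x$ and $y$ to normalize these curves as above.

Let $v(x,y,\gamma)$ be the function $v$ built from $P(x)$ and $\gamma Q(y)$. It is annihilated by $L_{\fp(x)}$ and $R_{\fh(y)}$. By Proposition \ref{group}(c), $U$ is a function of $x$, $y$ and $v$ near a generic point. For each fixed $\gamma$, the function $U$ solves (\ref{pde}) and $v$ solves (\ref{v}). The $1$-jets of these solutions fill an open set, so the two equations are point equivalent. \epf

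\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sT12}

By Proposition \ref{exc}, the assumption of the theorems means that $\fg\not\cong\fg_*$. We shall replace the curve of subalgebras $\fh(y)$ by a sequence of subalgebras in which neighbours have a common hyperplane, and do the same for $\fp(x)$.

\begin{lem}\label{theta}
Let $\fg\not\cong\fg_*$ and $k\ge1$. There is a holomorphic function $\theta(y,\eps)\in\Aut\fg$, $\theta=1+O(\eps^2)$, such that
\begin{equation}\label{meet}
\dim\big(\fh(y)\cap\theta(y,\eps)\fh(y+\eps)\big)\ge k-1 .
\end{equation}
If $k=1$ or $j=0$, one can take $\theta=1$. The symmetric statement holds for $\fp(x)$, with a function $\vartheta(x,\delta)$.
\end{lem}

\pf If $k=1$ there is nothing to prove. If $j=0$, the subalgebras are hyperplanes in $\fg$ and (\ref{meet}) is automatic. Let $k\ge2$ and $j\ge1$. Then $4\le\dim\fg\le2\max(j,k)+1$. Apply Proposition \ref{list} to the curve with the larger index, and then Lemma \ref{types} to $b$. Two possibilities remain.
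\begin{itemize}
\item $\fg$ is nilpotent and $b$ is of type (A). Put $\fn=\fg$, $c=b$, $r=k$, and let $\fn_1$ be a complement to $[\fn,\fn]$.
\item $\fg=\CC h\oplus\fn$ and $b$ is of type (C). Put $c=b'$, $r=k-1$.
\end{itemize}
In both cases $c$ is an $r$-curve in $\fn$. Either $\dim[\fn,\fn]\le1$, or we are in type (C) and $\fn$ is the Engel algebra, with $r=1$ by Lemma \ref{nil}.

Consider the subspaces
$$
\fh(y,\eps)=\langle b,\dots,b^{(k-2)},\,b^{(k-1)}+\eps b^{(k)}\rangle,\qquad
\fc=\langle c,\dots,c^{(r-2)},\,c^{(r-1)}+\eps c^{(r)}\rangle .
$$
We claim that all $\fh(y,\eps)$ lie in one orbit of $\Aut\fg$. By Lemma \ref{nil}, $c,\dots,c^{(r-1)}$ commute. Differentiating $[c^{(s)},c^{(r-1)}]=0$ gives $[c^{(s)},c^{(r)}]=0$ for $s\le r-2$. So $\fc$ is abelian.

In type (A), $\fh(y,\eps)=\fc$. The maps $1+\lambda$, where $\lambda:\fn/[\fn,\fn]\to[\fn,\fn]$ is linear, are automorphisms, and one of them carries $\fc$ to its projection in $\fn_1$. In type (C), $\fh(y,\eps)=\CC b\oplus\fc$. Successive differentiation of $[b,b']=b'$ gives $[b,b^{(s)}]=b^{(s)}$ for $1\le s\le k$. Hence $\sigma(y)^{-1}$ carries $b$ to $h$ and $\fc$ to its projection in $\fn_1$.

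It remains to compare these projections by automorphisms that preserve the grading. If $\fn$ is abelian, all of $GL(\fn_1)$ is available. If $\dim[\fn,\fn]=1$, the projections are isotropic for $\omega_\lambda$ and meet its kernel only in zero, by Lemma \ref{nil}. A basis of such a subspace extends to a canonical basis for $\omega_\lambda$, so any two of them are related by an isometry of $\omega_\lambda$. If $\fn$ is the Engel algebra, the projections are lines different from $\CC e_2$ near a generic point. The automorphisms $e_1\mapsto e_1+\kappa e_2$ are transitive on such lines. The claim is proved.

An orbit of the algebraic group $\Aut\fg$ is a submanifold of the Grassmannian. Choose a local holomorphic map $S$ from the orbit to $\Aut\fg$ with $S(\fv)\fh(0)=\fv$, and put
$$
\theta(y,\eps)=S(\fh(y,\eps))\,S(\fh(y+\eps))^{-1}.
$$
The curves $\eps\mapsto\fh(y,\eps)$ and $\eps\mapsto\fh(y+\eps)$ have the same value and derivative at $\eps=0$. Hence $\theta=1+O(\eps^2)$. Finally, $\theta\fh(y+\eps)=\fh(y,\eps)$ contains $V_{k-1}(y)$. \epf

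We put $\theta=1$ if $k=0$, and $\vartheta=1$ if $j=0$.

\step{Shift operators} Introduce auxiliary variables $\tau,\sigma\in\Aut\fg$. Call a function {\it regular} if it is holomorphic near $x=y=\delta=\eps=0$, $\tau=\sigma=1$ and near the base values of its other arguments. Its {\it limit} is its restriction to $\delta=\eps=0$, $\tau=\sigma=1$. Let $T$ be the substitution
$$
(y,\sigma)\mapsto(y+\eps,\ \sigma\theta(y,\eps)).
$$
The operator $(T-1)/\eps$ preserves regularity and reduces to $\partial_y$ at $\eps=0$.

Let $k\ge1$. Put $\fv_k=\sigma\fh(y)$ and $\fv_{s-1}=\fv_s\cap T\fv_s$ for $\eps\ne0$ and $s=k,\dots,1$. We show by descending induction that $\fv_s$ extends to a regular family of $s$-dimensional subspaces, equal to $\sigma V_s(y)$ at $\eps=0$, and that $\dim(\fv_s\cap T\fv_s)\ge s-1$.

For $s=k$ this is (\ref{meet}). Assume it for $s$ and write $\fv_s$ as the graph of a regular matrix $M$. The regular matrix $(TM-M)/\eps$ has rank at most one. At $\eps=0$ it equals $\partial_yM$, which has rank one and whose kernel corresponds to $\sigma V_{s-1}(y)$. So its kernel gives the required extension of $\fv_{s-1}$. Both $\fv_{s-1}$ and $T\fv_{s-1}$ are hyperplanes in $T\fv_s$, and this completes the induction.

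Choose a regular generator $\hat b$ of the line $T\fv_1$, equal to $\sigma b(y)$ at $\eps=0$, and put $\hat B=\chi(y,\psi)\hat b$. By construction,
\begin{equation}\label{Bin}
\hat B\in T\fv_k\cap T^2\fv_k\cap\dots\cap T^k\fv_k .
\end{equation}
For $k=0$ put $\hat B=B(y,\psi)$. Define $\hat A$ in the same way, from $\tau\fp(x)$ and the substitution $(x,\tau)\mapsto(x+\delta,\tau\vartheta(x,\delta))$.

On regular functions $\Phi$ of $\gamma$, $\phi$, $\psi$ define
$$
\mathcal D_y\Phi=\frac{(T\Phi)(\gamma e^{\eps\hat B})-\Phi(\gamma)}{\eps},
$$
with $\phi$ and $\psi$ kept fixed. Define $\mathcal D_x$ similarly, using $e^{\delta\hat A}\gamma$. These operators commute and preserve regularity. On limits they act as $Y_\psi$ and $X_\phi$.

The distribution $L_{\tau\fp(x)}\oplus R_{\sigma\fh(y)}$ on $G$ is involutive and has codimension one. Let $\hat U$ be its first integral that coincides with $U(x,y,\cdot)$ on a fixed transversal curve through the identity. This function is regular, and $\hat U=U$ for $\tau=\sigma=1$.

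\step{Discretization} At the lattice site $(i,n)$ put $x=i\delta$, $y=n\eps$, $\tau=\tau_i$, $\sigma=\sigma_n$, where
$$
\tau_{i+1}=\tau_i\vartheta(i\delta,\delta),\qquad \sigma_{n+1}=\sigma_n\theta(n\eps,\eps),\qquad \tau_0=\sigma_0=1 .
$$
For $|i\delta|,|n\eps|<\rho$ we have $\tau_i=1+O(\delta)$ and $\sigma_n=1+O(\eps)$. Therefore on the lattice a regular function differs from its limit by $O(\delta+\eps)$.

Take arbitrary small sequences $\phi_i$, $\psi_n$ and $\gamma(0,0)$ near the identity, and set
\begin{equation}\label{sol}
\gamma(i+1,n)=e^{\delta\hat A(\phi_i)}\gamma(i,n),\quad \gamma(i,n+1)=\gamma(i,n)e^{\eps\hat B(\psi_n)},\quad t=\hat U(\gamma(i,n)).
\end{equation}
The two recursions are compatible, since left and right multiplications commute.

The element $\gamma(i,n+s)$ is obtained from $\gamma(i,n)$ by $s$ right multiplications. By (\ref{Bin}), the last $\min(s,k)$ of them do not change $t(i,n+s)$. So $t(i,n+s)$, as a function of $\gamma(i,n)$, involves no member of the sequence $\psi$ if $s\le k$, and only $\psi_n$ if $s=l$. The same holds in the other direction. Consequently
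\begin{equation}\label{jets}
\nabla^st=\mathcal D_x^s\hat U\ \ (s\le m),\qquad \Delta^st=\mathcal D_y^s\hat U\ \ (s\le l),\qquad \nabla\Delta t=\mathcal D_x\mathcal D_y\hat U,
\end{equation}
where the right sides are evaluated at $\gamma(i,n)$, $\phi_i$, $\psi_n$. Their limits are $u_{[s]}$, $\bar u_{[s]}$ and $g$.

Consider $\hat U$, $\mathcal D_x\hat U$, $\mathcal D_y\hat U$, $\mathcal D_x\mathcal D_y\hat U$ as functions of the $j+k+3$ variables $(\gamma,\phi,\psi)$. If $k\ge1$, all four are annihilated by $\partial_\psi$ and by $R_{\fv_{k-1}}$, because $\fv_{k-1}=\fv_k\cap T\fv_k$. This gives $k$ vector fields. The other direction gives $j$ more, and all these fields are independent. So the differentials of the four functions span a space of dimension at most three. The first three functions are independent, as their limits are $u$, $u_x$, $u_y$. Hence
\begin{equation}\label{ghat}
\mathcal D_x\mathcal D_y\hat U=\hat g(\hat U,\mathcal D_x\hat U,\mathcal D_y\hat U)
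\end{equation}
for a regular function $\hat g$ with limit $g$. Its values on the lattice define equation (\ref{quad}). By (\ref{jets}), every function $t$ in (\ref{sol}) solves this equation.

\step{Finding the integrals} The $l+1$ functions $\hat U,\mathcal D_y\hat U,\dots,\mathcal D_y^l\hat U$ depend on the $j+l+1$ variables $(\gamma,\psi)$. They are annihilated by the $j$-dimensional distribution $L_{\tau\fp(x)}$. They are independent, since their limits $u,\bar u_{[1]},\dots,\bar u_{[l]}$ are. So they form a complete set of first integrals of this distribution. The variable $\psi$ is also a first integral. Thus, and by symmetry,
\begin{equation}\label{ints}
\psi=\hat F(\hat U,\mathcal D_y\hat U,\dots,\mathcal D_y^l\hat U),\qquad \phi=\hat I(\hat U,\mathcal D_x\hat U,\dots,\mathcal D_x^m\hat U),
\end{equation}
with regular functions $\hat F$ and $\hat I$ whose limits are $\bar W$ and $W$.

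On the solutions (\ref{sol}) we have $\hat F=\psi_n$ and $\hat I=\phi_i$, so $\nabla\hat F=\Delta\hat I=0$. By virtue of (\ref{quad}), these two equalities are relations among
$$
t,\ \nabla t,\dots,\nabla^mt,\ \Delta t,\dots,\Delta^lt .
$$
The map from $(\gamma,\phi,\psi)$ to these quantities is regular and its limit is invertible. Therefore the solutions (\ref{sol}) realize all their values in a fixed neighbourhood of the base point, and the relations hold identically. Thus $\hat I$ and $\hat F$ are integrals of (\ref{quad}).

\step{The semi-discrete case} Put $\delta=0$ and $\tau=1$ in the regular identities (\ref{ghat}) and (\ref{ints}). Then $\hat A=A$ and $\mathcal D_x=X_\phi$. Replace the first recursion in (\ref{sol}) by $\gamma_x=A(x,\phi(x))\gamma$. The functions $\mathcal D_x^s\hat U$, $s\le j$, are independent of $\phi$ for $\delta\neq0$, and hence also for $\delta=0$. So (\ref{jets}) holds with $D_x$ in place of $\nabla$. The same argument now gives the chains (\ref{family}) with the integrals $\hat I$, $\hat F$, and the estimate (a).

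If $l\le2$ or $m=1$, then $\theta=1$. Hence $\sigma_n=1$ and $\hat U=U$, and (\ref{ints}) gives $\hat I=W$. This is (c).

\step{Convergence of solutions} On a solution $u$ of (\ref{pde}) we have $W=\phi(x)$ and $\bar W=\psi(y)$. By Proposition \ref{group}, $u=U(x,y,\gamma(x,y))$, where
$$
\gamma_x=A(x,\phi(x))\gamma,\qquad \gamma_y=\gamma B(y,\psi(y)).
$$
In (\ref{sol}) take $\phi_i=\phi(i\delta)$, $\psi_n=\psi(n\eps)$ and the same $\gamma(0,0)$. The recursions are one-step schemes for these ordinary differential equations, with local errors $O(\delta^2)$ and $O(\eps^2)$. The global error in $\gamma$, and hence in $t$, is $O(\delta+\eps)$. The case $\delta=0$ gives (b). Theorems \ref{T1} and \ref{T2} are proved. \epf

\section{Proof of Theorem \ref{T3}}\label{sT3}

The first assertion is contained in Proposition \ref{exc}. Let (\ref{pde}) be point equivalent to (\ref{E}). Then $m=l=3$, $\fg=\fg_*$ and $\fh(0)\cap\CC^2=0$. From $\beta\beta'-\beta=2s$ we get $\beta''=2(\beta+s)(\beta-2s)/\beta^3\ne0$. Nonlinearity in $u_y$ is preserved by point transformations, so
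\begin{equation}\label{nonlin}
g_{u_yu_y}\neq0
\end{equation}
at the base point. Suppose that a Darboux integrable discretization exists. Convergence on a complex neighbourhood implies convergence of all derivatives on a smaller one, and we use this without further mention.

\step{The Lie algebra of the chain} Put $z=(t,t_x,t_{xx},\Delta t,\Delta^2t)$. For small $\eps$ the equations $I_n^\eps=\phi$ and $F_n^\eps=\psi$ can be solved for $t_{xxx}$ and $\Delta^3t$. The operator $D_x$ then becomes a vector field $X^n_\phi$ on the space $(x,z)$, and the shift becomes a map
$$
T^n_\psi:(x,z)\mapsto\big(x,\ z+\eps Y^n_\psi(x,z)\big).
$$
The components of $Y^n_\psi$ are $\Delta t$, $g_n^\eps$, $D_xg_n^\eps$, $\Delta^2t$, $\Delta^3t$. They converge, uniformly in $n$, to the $z$-components of $Y_\psi$ at $y=n\eps$. Since $DI=I$ and $D_xF=0$, the map $T^n_\psi$ carries $X^n_\phi$ to $X^{n+1}_\phi$.

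Let $\fa_\eps$ be the Lie algebra of vector fields on $x=0$ generated by
$$
(\ad X^0_0)^s\,\partial_\phi X^0_\phi\big|_{\phi=0},\qquad s\ge0 .
$$
Put $\Theta_n=T_0^{n-1}\circ\dots\circ T_0^0$. The maps $\Theta_{n+1}^{-1}\circ T^n_\psi\circ\Theta_n$ preserve $x$ and all the fields $X^0_\phi$, and they equal the identity at $\psi=0$. Their derivatives in $\psi$ at $\psi=0$, divided by $\eps$, are vector fields $\eta_n$ that commute with $\fa_\eps$.

Let $\eps\to0$ and $n\eps\to y$, where $y\ge0$ is small. By the convergence of Euler's method, $\Theta_n$ tends to the flow of $Y_0$. Hence $\eta_n\to R_{b(y)}$. These values $b(y)$ generate $\fg$. So for small $\eps$ finitely many of the $\eta_n$ and their brackets span the tangent space at the base point. An element of $\fa_\eps$ that vanishes at this point must then vanish identically. Therefore $\dim\fa_\eps\le5$.

The fields $X^0_\phi$ and the algebra $\fa_\eps$ project to the variables $(t,t_x,t_{xx},w)$, where $w=\Delta t$. Denote this four-dimensional space at $x=0$ by $C$. The projections of $X^0_\phi$ converge to those of $X_\phi$ at $y=0$. So the projected generators of $\fa_\eps$ converge to the projections of $L_{a^{(s)}(0)}$, which generate $L_{\fg}$.

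The limit action of $\fg$ on $C$ is transitive, with isotropy algebra $\CC b(0)$. It is faithful, because $\fg_*$ has no one-dimensional ideal. Choose five iterated brackets of the generators whose limits form a basis of $\fg$. For small $\eps$ they are independent, so they form a basis of $\fa_\eps$. The structure constants in this basis converge to those of $\fg$.

It follows that $\fa_\eps$ is transitive on $C$ and $[\fa_\eps,\fa_\eps]=\fa_\eps$. As in Case (B) of Proposition \ref{list}, $\fa_\eps\cong\fg_*$. Its radical is the kernel of its Killing form, and so converges to the radical of $\fg$.

\step{Two isotropy subalgebras} Consider the maps $C\to\CC^3$ given by
$$
\pi_0=(t,t_x,t_{xx}),\qquad \pi_1=(t_1,t_{1x},t_{1xx})=\pi_0+\eps Z,\qquad Z=(w,g_0^\eps,D_xg_0^\eps).
$$
Since $DI=I$, the fields $X^0_\phi$ are projectable under both maps. So $\fa_\eps$ preserves the line fields $\ell_0=\ker d\pi_0$ and $\ell_1=\ker d\pi_1$. They are spanned by $\partial_w$ and $\partial_w-\eps K$, where
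$$
K=\Big(1+\eps\frac{\partial Z}{\partial\pi_0}\Big)^{-1}\partial_wZ
$$
is regarded as a vector field along $t$, $t_x$, $t_{xx}$. In particular $\ell_0\ne\ell_1$.

For $s=0,1$ let $\fh_s$ consist of the elements of $\fa_\eps$ whose value at the base point lies in $\ell_s$. This is the isotropy algebra of the image of the base point under $\pi_s$. The algebras $\fh_0$ and $\fh_1$ are distinct and two-dimensional. Both contain the one-dimensional isotropy algebra of the base point of $C$. Both converge to $\fh(0)$, so for small $\eps$ they meet the radical only in zero. By Lemma \ref{flags}, $\fh_0+\fh_1$ is a subalgebra.

An invariant distribution on a homogeneous space is involutive when the corresponding subspace of the Lie algebra is a subalgebra. Hence $\ell_0+\ell_1=\langle\partial_w,K\rangle$ is involutive.

\step{Continuum limit} As $\eps\to0$ we have $\partial_w=\partial_{u_y}$ and
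$$
K\to\partial_u+g_{u_y}\partial_{u_x}+(D_xg)_{u_y}\partial_{u_{xx}} .
$$
The limit fields are independent, so they also span an involutive distribution. Their bracket is
$$
g_{u_yu_y}\partial_{u_x}+(D_xg)_{u_yu_y}\partial_{u_{xx}} .
$$
It has no components along $\partial_u$ and $\partial_{u_y}$, so it must vanish. This contradicts (\ref{nonlin}). \epf

\section{Conclusion}

We have shown that, up to point transformations, (\ref{E}) is the only Liouville type equation without a Darboux integrable discretization. Every other equation is the limit of Darboux integrable chains and of Darboux integrable equations on the square lattice, with convergence of both integrals and of the solutions.

The obstruction has a geometric meaning. Solutions of (\ref{E}) are built from tangent flags of plane curves. Along a curve the point and the line of the flag move together, whereas one step of a chain can move only one of them.

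The results are local, and the discrete equations are obtained through the implicit function theorem, in general not in closed form. Theorem \ref{T3} concerns discretizations in the sense of Definition \ref{disc}. It does not exclude schemes for (\ref{E}) that use several substeps, or chains whose integrals have higher orders.

\end{document}
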